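\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cjc}{Conjecture}

\title[Completeness of dual leaves on symmetric spaces]{A short proof of the completeness of dual leaves on nonnegatively curved symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Silva and Speran\c{c}a that a singular Riemannian foliation of a nonnegatively curved symmetric space has complete dual leaves and, on the universal cover, splits along them. The main step is to maximize one explicit function on a ball. It works in any complete Riemannian product.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold. A \textit{singular Riemannian foliation} $\mathcal F$ is a partition of $M$ into connected injectively immersed submanifolds, the \textit{leaves}, with two properties. The tangent spaces of the leaves are spanned by a family of smooth vector fields on $M$, and a geodesic normal to one leaf is normal to every leaf it meets. Vectors and curves normal to the leaves are called \textit{horizontal}. The \textit{dual leaf} through $x\in M$ is
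\[
L^\#_x=\{q\in M \mid \text{a piecewise smooth horizontal curve joins $x$ to $q$}\}.
\]

Dual leaves were introduced by Wilking \cite{W}. He showed that in nonnegative sectional curvature they form a singular Riemannian foliation, provided they are intrinsically complete. He verified completeness for isometric group actions, for regular foliations of compact manifolds and for Sharafutdinov retractions \cite[Theorems 2 and 3]{W}, and proposed the following.

\begin{cjc}[Wilking \cite{W}]
If $M$ has nonnegative sectional curvature, then every dual leaf of $\mathcal F$ is complete.
\end{cjc}

Silva and Speran\c{c}a settled the case of symmetric spaces and applied it to the splitting of polar foliations. Their argument was later used for submetries by Lytchak and Wilking \cite[Section 20]{LW}. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[Silva--Speran\c{c}a \cite{SS}]\label{thm:main}
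Every singular Riemannian foliation $\mathcal F$ of a nonnegatively curved symmetric space $M$ has complete dual leaves. If $M$ is simply connected, then there are a metric decomposition $M=Z\times N$ and a singular Riemannian foliation $\mathcal F_1$ of $Z$, with only one dual leaf, such that
\begin{equation}\label{eq:split}
\mathcal F=\{L_1\times N\mid L_1\in\mathcal F_1\}.
\end{equation}
\end{theorem}

For general $M$, the splitting holds on the universal cover. The arXiv version of \cite{SS} does not mention simple connectivity, but its splitting statement has to be read in this way. For example, if $\mathbb R^2/\mathbb Z^2$ is foliated by parallel lines of irrational slope, then the dual leaves are dense lines, so they are not factors.

We deduce Theorem \ref{thm:main} from a statement that assumes nothing about curvature, symmetry or the fundamental group.

\begin{theorem}\label{thm:product}
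Let $\mathcal F$ be a singular Riemannian foliation of a complete connected Riemannian product $M=Z\times N$. If one slice $Z\times\{n\}$ is a dual leaf, then \eqref{eq:split} holds for a singular Riemannian foliation $\mathcal F_1$ of $Z$ with only one dual leaf. In particular, the dual leaves of $\mathcal F$ are the slices $Z\times\{y\}$, $y\in N$.
\end{theorem}

As in \cite{SS}, the starting point is Lytchak's result that each dual leaf is open in a factor. Two further ideas are due to Silva and Speran\c{c}a, and both are proved again below. The first is that a dual leaf of least dimension is an entire slice $Z\times\{n\}$. The second is that, away from this slice, the $N$-component of a horizontal vector cannot point towards $n$. (These are Proposition 1 and Lemma 1 in the arXiv version of \cite{SS}, to which our comparison refers.)

From there, \cite{SS} constructs special vertical vectors, applies Sard's theorem to one distance function on a leaf, and minimizes a second distance function on its level sets. The conclusion is carried along a chain of tubes, using the uniform injectivity radius and minimality of the dimension at each step. Finally, Wilking's result on totally geodesic flats \cite[Proposition 6.1]{W} is invoked.

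We replace these steps by maximizing $(R-r)u$ on the ball of radius $R$ about $(z,n)$ in $\{z\}\times N$. Here $r$ is the distance to the center, and $u$ is the squared normal distance to a piece of the leaf through the center. The ball may be arbitrarily large and the leaf need not be closed. Looking at the point that strays farthest from a leaf is in the spirit of Perelman's proof of the soul conjecture \cite{P} and its adaptation in \cite{W}. The weight $R-r$ and the comparison of $r$ with a smooth function touching it are standard devices.

Section \ref{sec:prelim} collects the background, and Section \ref{sec:proof} contains the proofs of both theorems.

\section{Preliminaries}\label{sec:prelim}

In a product $Z\times N$ we write $Z_n=Z\times\{n\}$ and $N_z=\{z\}\times N$. We quote two results on dual leaves, both of which are also used in \cite{SS}.

\begin{theorem}[Wilking {\cite[Proposition 2.1]{W}}]\label{thm:W}
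The dual leaves of a singular Riemannian foliation are immersed submanifolds. There is a family of smooth vector fields $X_i$ on $M$ whose values span $T_xL^\#_x$ at every point $x$.
\end{theorem}

\begin{theorem}[Lytchak {\cite[Proposition 3.1]{L}}]\label{thm:L}
Let $L^\#$ be a dual leaf of a singular Riemannian foliation of a simply connected, nonnegatively curved symmetric space $M$. Then $L^\#$ is an open subset of a slice $Z_n$ of some metric decomposition $M=Z\times N$. In particular, $L^\#$ is totally geodesic.
\end{theorem}

A priori, the decomposition depends on $L^\#$, and $L^\#$ need not fill the slice.

\begin{prop}[\cite{SS}]\label{prop:min}
In Theorem \ref{thm:L}, if $L^\#$ has least dimension among the dual leaves, then $L^\#=Z_n$.
\end{prop}

\begin{proof}
Let $x\in Z_n$ lie in the closure of $L^\#$. The fields $X_i$ are tangent to $Z_n$ along $L^\#$, hence also at $x$. So $T_xL^\#_x\subseteq T_xZ_n$, and minimality of the dimension gives equality. Being totally geodesic, $L^\#_x$ contains a neighborhood of $x$ in $Z_n$. It therefore meets $L^\#$, and $x\in L^\#$. Thus $L^\#$ is open and closed in $Z_n$.
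\end{proof}

We also recall the usual tubular neighborhoods. Let $P$ be an open, relatively compact subset of a leaf, in the leaf topology. For small $\delta>0$, the exponential map sends the normal vectors $\xi$ of $P$ with $|\xi|<\delta$ diffeomorphically onto an open set $U\subseteq M$, a \textit{tube} around $P$. In particular, $P$ is embedded. The function
\[
u:U\to\mathbb R,\qquad u(\exp\xi)=|\xi|^2,
\]
is smooth and bounded, and its zero set is $P$. By the Gauss lemma, $\nabla u$ is tangent to the geodesics $t\mapsto\exp(t\xi)$. Hence \textit{$\nabla u$ is horizontal}.

This also explains the standard fact that the leaves of $\mathcal F$ are intrinsically complete. A curve $c:[0,1)\to L$ of finite length in a leaf $L$ has a limit $x\in M$. Choose $P$ containing $x$. Near $t=1$ the function $u\circ c$ is constant, hence zero, so $c$ converges to $x$ within $P\subseteq L$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

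We begin in the setting of Theorem \ref{thm:product}, so $M=Z\times N$ and $Z_n$ is a dual leaf. Fix $z\in Z$, and let $L$ be the leaf through $p=(z,n)$. Let $r:N_z\to\mathbb R$ be the distance to $p$, and put $B_R=\{r<R\}\subseteq N_z$.

\begin{lemma}\label{lem:ball}
Let $U$ be a tube around a relatively compact open set $P\subseteq L$ containing $p$. If $B_R\subseteq U$, then $B_R\subseteq P$.
\end{lemma}

\begin{proof}
Suppose that $u$ does not vanish identically on $B_R$. The function $(R-r)u$ vanishes at $p$ and, since $u$ is bounded, tends to zero at the boundary of $B_R$. It therefore attains a maximum $m>0$ at some point $q\in B_R\setminus\{p\}$. The function
\[
\varphi=R-\frac{m}{u}
\]
is smooth near $q$ in $M$ and has horizontal gradient. By the choice of $m$ we have $\varphi(q)=r(q)$, and $\varphi\le r$ near $q$ in $N_z$. Thus
\begin{equation}\label{eq:touch}
\varphi(x)-\varphi(q)\le r(x)-r(q)\qquad\text{for $x\in N_z$ near $q$.}
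\end{equation}

Let $w$ be the component of $\nabla\varphi(q)$ tangent to $N_z$, and let $\gamma$ be a minimizing unit speed geodesic in $N_z$ from $q$ to $p$. Since $r$ is $1$-Lipschitz, \eqref{eq:touch} gives $|w|\le1$. Since $r(\gamma(t))=r(q)-t$, it also gives $\langle w,\gamma'(0)\rangle\le-1$. Hence $w=-\gamma'(0)$.

The horizontal geodesic $t\mapsto\exp_q(-t\nabla\varphi(q))$ therefore has the same projection to $N$ as $\gamma$, and reaches $Z_n$ at time $r(q)$. As $Z_n$ is a dual leaf, it follows that $q\in Z_n\cap N_z=\{p\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Given $\rho>0$, let $P$ be the open ball of radius $\rho$ about $p$ in the intrinsic metric of $L$. It is relatively compact because $L$ is complete. Let $U$ be a tube around $P$.

We claim that $B_\rho\subseteq U$. Otherwise, a point $q\in N_z\setminus U$ closest to $p$ has $R=r(q)<\rho$, and Lemma \ref{lem:ball} gives $B_R\subseteq P$. A minimizing geodesic from $p$ to $q$ in $N_z$, with its endpoint removed, is then a curve of length $R$ in $P$. It stays in the closed intrinsic $R$-ball about $p$, which is a compact subset of $P$. So $q\in P\subseteq U$, a contradiction.

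By the claim and Lemma \ref{lem:ball}, $B_\rho\subseteq P$. Since $\rho$ and $z$ are arbitrary, every slice $N_z$ is a submanifold of a leaf. Hence each leaf is transverse to $Z_n$ and equals $L_1\times N$, where $L_1\times\{n\}$ is its intersection with $Z_n$. This is \eqref{eq:split}, with $\mathcal F_1$ the partition of $Z$ into the submanifolds $L_1$.

The $Z$-components, along $Z_n$, of vector fields spanning $\mathcal F$ span $\mathcal F_1$. By \eqref{eq:split}, the horizontal curves of $\mathcal F$ are exactly the curves $(c(t),y)$ with $c$ horizontal for $\mathcal F_1$ and $y$ constant. So $\mathcal F_1$ is a singular Riemannian foliation. It has only one dual leaf because $Z_n$ is a dual leaf of $\mathcal F$, and then every $Z_y$ is a dual leaf of $\mathcal F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $M$ is simply connected, Proposition \ref{prop:min} gives a decomposition $M=Z\times N$ in which some $Z_n$ is a dual leaf. Theorem \ref{thm:product} gives the splitting and shows that the dual leaves are the complete slices $Z_y$.

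In general, pull $\mathcal F$ back to the universal cover $\widetilde M$ and write $\widetilde M=Z\times N$ as above. Deck transformations preserve the lifted foliation, so they permute its dual leaves $Z_y$. Hence $TZ$ descends to a parallel distribution on $M$. Since horizontal curves lift and project to horizontal curves, the dual leaves of $\mathcal F$ are the images of the slices $Z_y$, that is, the maximal integral manifolds of this distribution. Each has $Z$ as a Riemannian covering and is therefore complete.
\end{proof}

\begin{thebibliography}{9}

\bibitem{L}
A.~Lytchak, \emph{Polar foliations of symmetric spaces}, Geom. Funct. Anal. \textbf{24} (2014), 1298--1315; arXiv:1204.2923.

\bibitem{LW}
A.~Lytchak and B.~Wilking, \emph{Smoothness of submetries}, arXiv:2411.15324.

\bibitem{P}
G.~Perelman, \emph{Proof of the soul conjecture of Cheeger and Gromoll}, J. Differential Geom. \textbf{40} (1994), 209--212.

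\bibitem{SS}
R.~J.~M. e~Silva and L.~D. Speran\c{c}a, \emph{On the completeness of dual foliations on nonnegatively curved symmetric spaces}, Rev. Mat. Iberoam. \textbf{38} (2022), no.~3, 851--856; arXiv:2006.13809.

\bibitem{W}
B.~Wilking, \emph{A duality theorem for Riemannian foliations in nonnegative sectional curvature}, Geom. Funct. Anal. \textbf{17} (2007), 1297--1320; arXiv:math/0606190.

\end{thebibliography}

\end{document}
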